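\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\tE}{\widetilde E}
\newcommand{\tH}{\widetilde H}
\newcommand{\ts}{\widetilde s}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ls}{span}
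\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Pure semigroups of non-adjointable isometries\\ on Hilbert $C^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bhat and Skeide identified the pure strongly continuous semigroups of adjointable isometries on a Hilbert module with the standard right shifts. We give the model that holds without adjointability. On a countably generated module, a strongly continuous semigroup of isometries is pure if and only if it is the right shift on a module $\ol{pL^2(\R_+,F)}$ that vanishes at $-\infty$, where $p$ is a translation invariant projection on $L^2(\R,F)$. The same holds for doubly commuting semigroups in several parameters. If the orthogonal complements of the ranges of a one-parameter semigroup have dense union, then it is also a restriction of a standard right shift. Counterexamples show that neither conclusion survives without countable generation, that purity alone does not give the second one, and that the theorem of Bhat and Skeide holds verbatim without adjointability only over algebras of compact operators. They also answer two questions of Bhat and Skeide.
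\end{abstract}

\section{Introduction}

By a theorem of Cooper \cite{Coo47} (see also \cite[Section III.9]{SF70}), every pure strongly continuous semigroup of isometries on a Hilbert space is unitarily equivalent to the right shift on $L^2(\R_+,K)$ for some Hilbert space $K$. For Hilbert modules there is the following counterpart.

\begin{thm}[Bhat and Skeide \cite{BS15}]\label{BSthm}
A pure strongly continuous semigroup of adjointable isometries on a Hilbert module is, up to unitary equivalence, the standard right shift on $L^2(\R_+,F)$ for some Hilbert module $F$.
\end{thm}

Sundar \cite{Sun} gave a proof by groupoids. Namitha, Sundar and Veerabathiran \cite{NSV25} extended the theorem to doubly commuting semigroups in several parameters on countably generated modules over separable $C^*$-algebras. Single isometries had been studied by Popovici \cite{Pop98}. These results concern adjointable isometries, that is, isometries with complemented range. For general semigroups, Bhat and Skeide \cite[Section 2]{BS15} define a unitary part $E_u$ and a pure part $E_p$. They leave open whether the restriction to $E_p$ is always adjointable, so that their theorem would apply to it, and whether $E_p^\perp=E_u$. We shall see that both answers are negative. The purpose of this paper is to find the structure of pure semigroups when there are no adjoints.

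We use the following terminology. Hilbert modules are over a $C^*$-algebra $\cB$, and $\chi_S$ denotes the indicator function of $S$ as well as multiplication by it.
\begin{itemize}
\item
An \hl{isometry} is a map that preserves inner products. It is automatically $\cB$-linear. For a semigroup $s=(s_t)_{t\ge0}$ of isometries on $E$, put $E_u:=\bigcap_ts_tE$ and $E_p:=\ol{\bigcup_t(s_tE)^\perp}$.

\item
We call $s$ \hl{pure} if, for every $x\in E$,
\[
\rho_t(x):=\sup\bigl\{\|\AB{x,s_ty}\|\colon y\in E,\ \|y\|\le1\bigr\}\longrightarrow0\qquad(t\to\infty).
\]
If $s_t$ is adjointable, then $\rho_t(x)=\|s_t^*x\|$, so this is the definition used in Theorem \ref{BSthm}. Clearly $E=E_p$ implies purity. For adjointable semigroups the two conditions are equivalent.

\item
A strongly continuous semigroup of isometries extends to a strongly continuous unitary group $\ts$ on a Hilbert module $\tE\supset E$ in which $\bigcup_t\ts_tE$ is dense. This \hl{dilation} is obtained as an inductive limit; see \cite[Section 2]{BS15}. An isometry $J$ on $E$ that intertwines $s$ with a unitary group $w$ extends, by $\ts_{-t}x\mapsto w_{-t}Jx$, to an isometry on $\tE$ that intertwines $\ts$ with $w$. In particular, the dilation is unique. If $E$ is countably generated, then so is $\tE$.

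\item
For a Hilbert module $F$, the \hl{bilateral shift} $u$ on $L^2(\R,F):=L^2(\R)\otimes F$ is given by $[u_tf](r)=f(r-t)$. Its restriction $v$ to $L^2(\R_+,F)$, for $t\ge0$, is the \hl{standard right shift}. More generally, let $p$ be a projection on $L^2(\R,F)$ that commutes with $u$. We call the restriction of $(u_t)_{t\ge0}$ to
\[
\ol{pL^2(\R_+,F)}
\]
a \hl{projected right shift}. Its dilation is $u$ on the direct summand $pL^2(\R,F)$.

\item
A submodule $E\subset L^2(\R,F)$ \hl{vanishes at $-\infty$} if the norm of the restriction of $\chi_{[r,r+1]}$ to $E$ tends to $0$ as $r\to-\infty$.
\end{itemize}

Our main result is the following.

\begin{thm}\label{mainthm}
Let $s$ be a strongly continuous semigroup of isometries, not necessarily adjointable, on a countably generated Hilbert module $E$. Then $s$ is pure if and only if it is unitarily equivalent to a projected right shift whose module $\ol{pL^2(\R_+,F)}$ vanishes at $-\infty$.

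For pure $s$, the pair $(F,p)$ can be chosen with $p=\id$ if and only if $s$ is adjointable. This last statement does not require countable generation.
\end{thm}

The second paragraph is Theorem \ref{BSthm}. The first presents every pure semigroup as the image of a standard right shift. We also determine when the semigroup can instead be placed inside a standard right shift, with the dilation remaining a direct summand.

\begin{thm}\label{subthm}
For a strongly continuous semigroup $s$ of isometries on a countably generated Hilbert module $E$, the following are equivalent.
\begin{enumerate}
\item\label{sub1}
The elements of $\tE$ that are orthogonal to $s_tE$ for some $t$ are dense in $\tE$.
\item\label{sub2}
There are a Hilbert module $F$ and an adjointable isometry $J\colon\tE\to L^2(\R,F)$ such that $J\ts_t=u_tJ$ for all $t$ and $JE\subset L^2(\R_+,F)$.
\end{enumerate}
In particular, if $E=E_p$, then $s$ is unitarily equivalent to the restriction of a standard right shift to a closed invariant submodule.
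\end{thm}

Corollary \ref{subcor} characterizes all restrictions of standard right shifts to countably generated invariant submodules, in terms of extensions of $s$.

The definitions carry over to semigroups indexed by $\R_+^d$. Purity then means $\rho_t(x)\to0$ as $|t|\to\infty$; equivalently, each of the $d$ coordinate semigroups is pure. For vanishing at $-\infty$ we use the cubes $r+[0,1]^d$ with $\min_ir_i\to-\infty$. Let $G$ be the space of the universal representation of $\cB$, and let $\odot$ denote the internal tensor product. We call $s$ \hl{doubly commuting} if, on the Hilbert space $E\odot G$, each coordinate semigroup commutes with the adjoints of the others. For adjointable $s$ this is the usual notion, so the next statement contains the theorem of \cite{NSV25} mentioned above.

\begin{thm}\label{multithm}
Theorem \ref{mainthm} holds for doubly commuting semigroups indexed by $\R_+^d$, with $\R^d$ and $\R^d_+$ in place of $\R$ and $\R_+$.
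\end{thm}

Section \ref{exSEC} contains the examples that delimit these theorems. The proofs are in Section \ref{proofSEC} and do not depend on the examples.

\paragraph{Motivation of the proof.}
We look for a translation representation of $\ts$, in the spirit of Lax and Phillips \cite{LP67}, of the form $[Jx](t)=a^{1/2}\ts_{-t}x$. This requires a positive operator $a$ on $\tE$ with range in $E$ such that
\begin{equation}\label{goal}
\int\ts_t\,a\,\ts_t^{\,*}\,dt=\id.
\end{equation}
For adjointable $s$, the projection onto the complement of $s_1E$ in $E$ is a solution. Projections of this kind are the basis of the proof in \cite{BS15}. In general, however, all these complements may be zero (Example \ref{zeroex}). By a theorem of Meyer \cite{Mey00}, $\ts$ is a direct summand of a bilateral shift as soon as it has a dense set of square-integrable vectors. But the definition of purity does not supply such vectors, and we need them inside $E$.

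We therefore start in the bidual of the algebra of compact operators on $E$, where Cooper's theorem gives solutions of \eqref{goal}. A standard use of the Hahn--Banach theorem transfers finitely many norm inequalities from the bidual to the algebra. The obstacle is that ``$\le$'' in \eqref{goal} amounts to infinitely many inequalities, one for each bounded domain of integration. We solve these one at a time and average a sparse sequence of the solutions, as in the proof of the Banach--Saks theorem. After a Fej\'er cut-off, each of the solutions satisfies all the inequalities, and purity makes the cut-off errors almost orthogonal. So the average is close in norm to an element of the bidual that satisfies ``$\le$'' (Lemma \ref{approxlem}). In the bidual, an arbitrarily small correction turns ``$\le$'' into ``$=$'' (Lemma \ref{complem}). Alternating the two steps, we obtain a Cauchy sequence of compact operators whose limit solves \eqref{goal}.

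\section{Counterexamples and the limits of the model}\label{exSEC}

For $f\in L^2(\R_+,F)$ and $\lambda>0$ we write $\hat f(\lambda)=\int e^{-\lambda r}f(r)\,dr\in F$. This is continuous in $f$ and in $\lambda$, and $\widehat{v_tf}(\lambda)=e^{-\lambda t}\hat f(\lambda)$. If $\cB=C_0(X)$, then $L^2(\R,\cB)=C_0(X,L^2(\R))$. In that case, $F_\omega$ denotes the Hilbert space obtained from $F$ by evaluating the inner product at $\omega\in X$. Throughout this section, $\psi:=\chi_{[0,1)}\in L^2(\R)$.

We first show that the restriction to the pure part need not be adjointable.

\begin{ex}\label{nonadex}
Let $N$ be a closed submodule of $F$. Put $\ell(r):=\sqrt2e^{-r}$ and $L:=\{\ell\}^\perp\subset L^2(\R_+)$. The module
\[
E:=\{f\in L^2(\R_+,F)\colon\hat f(1)\in N\}=(\ell\otimes N)\oplus(L\otimes F)
\]
is invariant for $v$. Let $s$ be the restriction. The submodules $L^2(\R_+)\otimes N$ and $L\otimes F$ span $E$, and the functions of compact support are dense both in $L^2(\R_+)$ and in the closed hyperplane $L$. Hence $E=E_p$.

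Suppose that $s_t$ is adjointable for some $t>0$. Since $v_t\ell$ is not a multiple of $\ell$, there is $g\in L$ with $\AB{g,v_t\ell}=1$. For $y\in F$, let $\ell\otimes y'$ be the component of $s_t^*(g\otimes y)$ in $\ell\otimes N$. Then
\[
\AB{y',n}=\AB{g\otimes y,s_t(\ell\otimes n)}=\AB{y,n}\qquad(n\in N).
\]
So $y-y'\in N^\perp$, and $N$ is complemented. Thus $\cB=F=C[0,1]$ and $N=C_0(0,1]$ give a separable module with $E=E_p$ on which no $s_t$ with $t>0$ is adjointable.
\end{ex}

\begin{prop}
For a $C^*$-algebra $\cB$ the following are equivalent.
\begin{enumerate}
\item Every pure strongly continuous semigroup of isometries on a Hilbert $\cB$-module is unitarily equivalent to a standard right shift.
\item The same holds for the semigroups with $E=E_p$.
\item $\cB$ is isomorphic to a $C^*$-algebra of compact operators on a Hilbert space.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then every closed submodule of $F=\cB$ is complemented, by Example \ref{nonadex}. Magajna \cite{Mag97} proved that the existence of a full Hilbert $\cB$-module with this property implies (3). Conversely, under (3) all closed submodules of all Hilbert $\cB$-modules are complemented; see \cite{Mag97,Sch99}. So all isometries are adjointable, and Theorem \ref{BSthm} gives (1).
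\end{proof}

The next example shows that $E_p^\perp$ need not be $E_u$. It also shows that the conditions of Theorem \ref{subthm} are much weaker than $E=E_p$.

\begin{ex}\label{zeroex}
Let $M_n$ be the space of all $g\in L^2(\R_+)$ with $\hat g(2^{-k})=0$ for $k\ge n$. The Blaschke products $B_n(\lambda)=\prod_{k\ge n}\frac{\lambda-2^{-k}}{\lambda+2^{-k}}$ have modulus one on $i\R\setminus\{0\}$ and converge there to $1$. By the Paley--Wiener theorem, $\bigcup_nM_n$ is therefore dense in $L^2(\R_+)$, and $\bigcup_tu_tM_1$ is dense in $L^2(\R)$. Let $\cB=C[0,1]$, let $(\omega_k)$ list each rational point of $[0,1]$ infinitely often, and let $s$ be the restriction of $v$ to
\[
E:=\bigl\{f\in C([0,1],L^2(\R_+))\colon\widehat{f(\omega_k)}(2^{-k})=0\text{ for all }k\bigr\}.
\]
Since $E\supset M_1\otimes\cB$, we have $\tE=L^2(\R,\cB)$. So Theorem \ref{subthm}\eqref{sub2} holds with $J=\id$.

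Let $f\in E$ be orthogonal to $s_tE$, and let $\omega$ be irrational. For $g\in M_n$, choose $\varphi\in\cB$ with $\varphi(\omega)=1$ and $\varphi(\omega_k)=0$ for $k<n$. Then $g\otimes\varphi\in E$, so $f(\omega)\perp v_tg$. Hence $f(\omega)$ is supported in $[0,t]$. By continuity this holds for all $\omega$, and so every $\widehat{f(\omega)}$ is an entire function. For rational $\omega$ its zeros accumulate at $0$. It follows that $f=0$. Thus $E_p=\{0\}$, and $E_p^\perp=E\ne\{0\}=E_u$.
\end{ex}

Every restriction of a standard right shift is pure, and one might expect the converse. It is false, even when the vanishing at $-\infty$ is exponentially fast.

\begin{ex}\label{nosubex}
Let $\cB=C(\N\cup\{\infty\})$, and let $\delta_k\in\cB$ be the indicator function of $\{k\}$. Enumerate the rationals in $[1,2]$ as $(\lambda_k)$, and put $g_k(r):=e^{\lambda_kr}\chi_{(-\infty,0)}(r)$. For $t\ge0$ we have $u_tg_k-e^{-\lambda_kt}g_k\in L^2(\R_+)$. So $u$ restricts to a semigroup $s$ on the separable module
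\[
E:=\ol{\ls}\{g_k\otimes\delta_k\colon k\in\N\}\oplus L^2(\R_+,\cB).
\]
Since $\|\chi_{(-\infty,-t]}f\|\le e^{-t}\|f\|$ for $f\in E$, the semigroup is pure (Lemma \ref{easylem}).

Suppose that $J\colon E\to L^2(\R_+,F)$ is an isometry with $Js_t=v_tJ$, and put $f:=J(\psi\otimes1)$. The function $\varphi_k(r):=e^{\lambda_kr}\psi(r)$ satisfies
\[
\varphi_k\otimes\delta_k=(e^{\lambda_k}s_1-\id)(g_k\otimes\delta_k).
\]
Hence the Laplace transform of $J(\varphi_k\otimes\delta_k)$ vanishes at $\lambda_k$. As convolution is commutative,
\[
\int\varphi_k(t)\,s_t(\psi\otimes\delta_k)\,dt=\int\psi(t)\,s_t(\varphi_k\otimes\delta_k)\,dt.
\]
Apply $J$ and take the Laplace transform at $\lambda_k$. Since $\hat\varphi_k(\lambda_k)=1$, we get $\hat f(\lambda_k)\delta_k=0$. The continuous function $(\lambda,\omega)\mapsto\AB{\hat f(\lambda),\hat f(\lambda)}(\omega)$ thus vanishes at all points $(\lambda_k,k)$, and hence on $[1,2]\times\{\infty\}$. So the image of $f$ in $L^2(\R_+,F_\infty)$ is a unit vector whose Laplace transform vanishes on an interval. This is impossible.
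\end{ex}

To obtain a projected right shift, it is not enough to know that $E_u=\{0\}$, or even that the semigroup is pure in every representation of $\cB$.

\begin{ex}
Let again $\cB=C(\N\cup\{\infty\})$. Let $E$ be $L^2(\R_+,\cB)$ with the new inner product
\[
\AB{f,g}'(k):=\bigl\langle f(k),\bigl(\id+\tfrac14(u_k+u_{-k})\bigr)g(k)\bigr\rangle,\qquad\AB{f,g}'(\infty):=\AB{f(\infty),g(\infty)}.
\]
This is continuous at $\infty$ because $u_k\to0$ weakly, and $\frac12\AB{f,f}\le\AB{f,f}'\le\frac32\AB{f,f}$. The right shifts $s_t$ are still isometries. For every representation of $\cB$, the semigroup induced by $s$ is similar to a standard right shift. Its ranges therefore have zero intersection, and it is pure. However, $x=\psi\otimes1$ satisfies $\AB{x,s_kx}'(k)=\frac14$ for all $k\ge1$, whereas $\|\AB{f,u_tf}\|\to0$ for every $f\in L^2(\R,F)$. So $s$ is not a restriction of any bilateral shift.
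\end{ex}

Finally, countable generation, which Theorem \ref{BSthm} does not need, cannot be omitted from Theorem \ref{mainthm} or from Theorem \ref{subthm}. The space below is a variant of the Tychonoff corkscrew.

\begin{ex}
Take disjoint uncountable sets $S_n$ $(n\in\Z)$ of vertices, and join every vertex of $S_n$ to every vertex of $S_{n+1}$ by an edge. Let $X$ be the set of all vertices and edges. The edges are isolated points. A basic neighbourhood of a vertex consists of the vertex and all but finitely many of its edges. This makes $X$ a Hausdorff space with a basis of compact open sets. Put $\nu:=n$ on $S_n$ and on the edges between $S_n$ and $S_{n+1}$. We claim:
\begin{equation}\label{cork}
\text{For continuous }g\colon X\to(-1,1)\text{ there is }c<1\text{ such that }\{|g|\le c\}\text{ meets every }S_n.
\end{equation}
Choose $c<1$ such that $|g|\le c$ on an infinite subset of $S_0$. Suppose that $|g|\le c$ on a countably infinite set $T\subset S_n$. By continuity, $g$ takes the value $g(\omega)$ on all but countably many edges at a vertex $\omega$. So for all but countably many $\omega'\in S_{n\pm1}$ we have $|g|\le c$ on all edges from $T$ to $\omega'$. These edges accumulate at $\omega'$, so $|g(\omega')|\le c$. Induction gives \eqref{cork}.

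Let $\cB=C_0(X)$, and let $s$ be the restriction of $u$ to
\[
E:=\bigl\{f\in C_0(X,L^2(\R))\colon f(\omega)\in L^2[\nu(\omega),\infty)\text{ for all }\omega\bigr\}.
\]
Any $f\in L^2(\R,\cB)$ is approximated by elements $f'=\chi_{[-m,m]}f\chi_C$ with $C\subset X$ compact and open, and $f'\in E$ if $f\in E$. As $\nu$ is bounded on $C$, we have $u_tf'\in E$ and $f'\perp u_tE$ for large $t$. Hence $\tE=L^2(\R,\cB)$ and $E=E_p$.

Let $J\colon\tE\to L^2(\R,F)$ be an isometry that intertwines the shifts. For $\omega\in X$, choose a compact open neighbourhood $C$, and let $\xi_\omega$ be the image of $J(\psi\otimes\chi_C)$ in $L^2(\R,F_\omega)$. This unit vector does not depend on $C$. So
\[
g(\omega):=\int\tanh(r)\,\|\xi_\omega(r)\|^2\,dr=\bigl\langle J(\psi\otimes\chi_C),\tanh\cdot J(\psi\otimes\chi_C)\bigr\rangle(\omega)
\]
defines a continuous function $X\to(-1,1)$. If $\omega\in S_n$ and $C$ is a basic neighbourhood, then $n-1\le\nu\le n$ on $C$. Hence $u_n\psi\otimes\chi_C\in E$ and $u_{n-2}\psi\otimes\chi_C\perp E$.

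If $JE\subset L^2(\R_+,F)$, it follows that $g\ge\tanh(-n)$ on $S_n$. If $J$ is adjointable and $J^*L^2(\R_+,F)\subset E$, it follows that $g\le\tanh(2-n)$ on $S_n$. Both contradict \eqref{cork}. Thus $s$ is neither a restriction of a standard right shift nor a projected right shift.
\end{ex}

\section{Proof of Theorems \ref{mainthm}, \ref{subthm} and \ref{multithm}}\label{proofSEC}

We work with $d$ parameters from the start. For $d=1$ the condition of double commutativity is empty. We begin with the easy direction.

\begin{lem}\label{easylem}
Let $E\subset L^2(\R^d,F)$ be a closed submodule that is invariant for $(u_t)_{t\in\R^d_+}$ and vanishes at $-\infty$. Then the restricted semigroup is pure.
\end{lem}

\begin{proof}
If $x\in L^2(\R^d,F)$ is supported in a bounded set $S$, then $\|\AB{x,u_ty}\|\le\|x\|\,\|\chi_{S-t}y\|$. Covering $S$ by finitely many unit cubes, we see that this tends to $0$ as $|t|\to\infty$ in $\R_+^d$, uniformly for $y$ in the unit ball of $E$. Such $x$ are dense in $L^2(\R^d,F)$.
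\end{proof}

From now on, $s$ is a pure, strongly continuous, doubly commuting semigroup of isometries on $E$. Countable generation will not be used before Proposition \ref{solprop}.

Let $G$ be the space of the universal representation of $\cB$. Put $\tH:=\tE\odot G$ and $H:=E\odot G$, and let $q$ be the projection of $\tH$ onto $H$. We identify $x\in\tE$ with the operator $g\mapsto x\odot g$ from $G$ to $\tH$, so that $x^*y=\AB{x,y}$. An adjointable operator $b$ on $\tE$ is identified with $b\odot\id$. The algebras of compact operators on $\tE$ and on $E$ then become
\[
\cK:=\ol{\ls}\{xy^*\colon x,y\in\tE\}\quad\supset\quad\cA:=\ol{\ls}\{xy^*\colon x,y\in E\}.
\]
Note that $\cA\tE\subset E$. Let $\cN$ and $\cM$ be the $\sigma$-weak closures of $\cK$ and $\cA$, respectively. We have $\id\in\cN$ and $\ts_t\cK=\cK$, so $\ts_t\in\cN$. An approximate unit of $\cA$ converges strongly to $q$, and $\cA\cK\cA\subset\cA$. Hence $q\in\cN$ and $\cM=q\cN q$.

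The following standard consequence of Rieffel's theory of induced representations \cite{Rie74} says that $\cN$ is the bidual of $\cK$.

\begin{lem}\label{biduallem}
Every bounded linear functional on $\cK$ extends to a $\sigma$-weakly continuous functional on $\cN$ of the same norm.
\end{lem}

\begin{proof}
A nondegenerate representation of $\cK$ on a Hilbert space $L$ is equivalent to the one on $\cK\odot L=\tE\odot(\tE^*\odot L)$. The representation of $\cB$ on $\tE^*\odot L$ is contained in a multiple of the universal one. So every state of $\cK$ is a vector state in a multiple of $\tH$, and therefore extends. Every functional is a linear combination of states. The norm is preserved by Kaplansky's density theorem.
\end{proof}

\begin{lem}\label{rholem}
We have $\|q\ts_t^{\,*}x\|\le\rho_t(x)$ for $x\in E$ and $t\in\R_+^d$.
\end{lem}

\begin{proof}
Let $b\in\cA$ be a positive contraction, and put $z:=b\ts_t^{\,*}x\in E$. Then $\|z\|^2=\|\AB{x,s_tbz}\|\le\rho_t(x)\|z\|$. Now let $b$ run through an approximate unit.
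\end{proof}

So the coordinate semigroups induced on $H$ are pure. By Cooper's theorem, the first of them has the form $v\otimes\id$ on $L^2(\R_+)\otimes K_1$. The others commute with it and with its adjoint. Since $v$ is irreducible, they act on $K_1$ alone. By induction and uniqueness of the dilation, we may assume that
\[
\tH=L^2(\R^d,K),\qquad q=\chi_{\R_+^d},\qquad\ts_t=\text{translation by }t
\]
for some Hilbert space $K$. Put
\[
\alpha_t(c):=\ts_tc\ts_t^{\,*},\qquad Q_m:=[-m,m]^d,\qquad P_m:=\chi_{Q_m}.
\]
The algebra $\cN$ contains all $\alpha_t(q)$, and hence the indicator functions of all boxes. These operators need not map $\tE$ into itself. Nevertheless, purity gives convergence in norm.

\begin{lem}\label{tightlem}
We have $\|x-P_mx\|\to0$ for $x\in\tE$, and hence $\|k-P_mk\|\to0$ for $k\in\cK$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. Then $(\id-P_m)q\le\sum_i\alpha_{me_i}(q)$. For $x\in E$, Lemma \ref{rholem} gives $\|x-P_mx\|^2\le\sum_i\rho_{me_i}(x)^2\to0$. The property passes to translates and to norm limits.
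\end{proof}

For $c\in\cN$, define the $\sigma$-weak integrals
\[
\Sigma_m(c):=\int_{Q_m}\alpha_t(c)\,dt,\qquad\Psi_m(c):=\frac1{|Q_m|}\int_{\R^d}\alpha_t(P_m)\,c\,\alpha_t(P_m)\,dt.
\]
The map $\Sigma_m$ is positive and $\sigma$-weakly continuous. It maps $\cK$ into $\cK$, because $t\mapsto\alpha_t(k)$ is norm continuous for $k\in\cK$. Since
\begin{equation}\label{vol}
\int_{\R^d}\alpha_t(P_m)\,dt=|Q_m|\id,
\end{equation}
$\Psi_m$ is a normal unital positive map on $\cN$. It commutes with all $\alpha_t$.

For $c\ge0$ we write $\Sigma(c):=\sup_m\Sigma_m(c)$, provided this increasing family is bounded. Then $\alpha_t(\Sigma(c))=\Sigma(\alpha_t(c))=\Sigma(c)$. The subsolutions of \eqref{goal} with bounded support form the convex set
\[
\cC:=\bigl\{c\in\cM_+\colon\Sigma(c)\le\id\text{ and }c=P_lcP_l\text{ for some }l\bigr\}.
\]
We first show that subsolutions can be completed to solutions at arbitrarily small cost.

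\begin{lem}\label{complem}
The elements $c'\in\cC$ with $\Sigma(c')=\id$ are norm dense in $\cC$. Each of them satisfies $\|\Sigma_n(c')k-k\|\to0$ for all $k\in\cK$.
\end{lem}

\begin{proof}
Let $c=P_lcP_l\in\cC$. Then $b:=\id-\Sigma(c)$ is an $\alpha$-invariant positive contraction in $\cN$. For $m>l$ put
\[
c':=\Psi_m(c)+\frac1{|Q_m|}\,\alpha_{(m,\dots,m)}(P_mbP_m).
\]
The first summand is supported in $[0,l]^d$ and the second in $[0,2m]^d$. So $c'\in\cM_+$, and $c'=P_{2m}c'P_{2m}$. Moreover,
\[
\Sigma(c')=\Psi_m(\Sigma(c))+\Psi_m(b)=\id.
\]
The integrand $\alpha_t(P_m)c\alpha_t(P_m)$ equals $c$ for $t\in Q_{m-l}$, vanishes for $t\notin Q_{m+l}$, and always has norm at most $\|c\|$. Hence $\|\Psi_m(c)-c\|\to0$ as $m\to\infty$. The second summand has norm at most $1/|Q_m|$. This proves density.

Now let $c'=P_lc'P_l\in\cC$ be any element with $\Sigma(c')=\id$. Then $\alpha_t(c')P_j=0$ for $t\notin Q_{j+l}$. So the contraction $\id-\Sigma_n(c')$ annihilates $P_j$ for $n\ge j+l$. The second statement follows from Lemma \ref{tightlem}.
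\end{proof}

Next, let $f_m:=\Sigma_m(P_m)/|Q_m|\in\cN$. This is multiplication by the Fej\'er function $r\mapsto\prod_i\max\{0,1-|r_i|/(2m)\}$. It lies between $0$ and $1$ and tends to $1$ uniformly on bounded sets. By Lemma \ref{tightlem},
\begin{equation}\label{fejer}
\|k-f_mk\|\longrightarrow0\qquad(k\in\cK).
\end{equation}
Cutting off with $f_m$ turns a bound for one partial integral into a bound for the whole integral.

\begin{lem}\label{cutlem}
If $c\in\cM_+$ and $\Sigma_m(c)\le\id$, then $f_mcf_m\in\cC$.
\end{lem}

\begin{proof}
As $f_m$ commutes with $q$ and is supported in $Q_{2m}$, we only have to bound $\Sigma(f_mcf_m)$. The function $\xi\mapsto\AB{\xi,c\xi}$ on $\tH$ is convex, so
\[
f_mcf_m\le\frac1{|Q_m|}\int_{Q_m}\alpha_r(P_m)\,c\,\alpha_r(P_m)\,dr.
\]
Apply $\alpha_t$, integrate over $t\in\R^d$, and replace $t$ by $t-r$. By Tonelli's theorem, the symmetry of $Q_m$, and \eqref{vol},
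\begin{align*}
\Sigma(f_mcf_m)&\le\frac1{|Q_m|}\int_{\R^d}\int_{Q_m}\alpha_t(P_m)\,\alpha_{t-r}(c)\,\alpha_t(P_m)\,dr\,dt\\
&=\frac1{|Q_m|}\int_{\R^d}\alpha_t\bigl(P_m\Sigma_m(c)P_m\bigr)\,dt\le\id.\qedhere
\end{align*}
\end{proof}

By a \hl{constraint} on an element $a\in\cN$ we mean a strict inequality
\[
\|\Lambda(a)-k\|<\ve,
\]
where $k\in\cK$, $\ve>0$, and $\Lambda\colon\cN\to\cN$ is a bounded, $\sigma$-weakly continuous linear map with $\Lambda(\cA)\subset\cK$. The following lemma is the main step. It takes us from $\cM$ to $\cA$ while keeping us close to $\cC$ in norm.

\begin{lem}\label{approxlem}
Suppose that finitely many constraints are satisfied by some $c\in\cC$. Then, for every $\eta>0$, they are satisfied by some $a\in\cA_+$ with $\dist(a,\cC)<\eta$.
\end{lem}

\begin{proof}
Multiplying $c$ by a number slightly less than $1$, we may assume that $\|\Sigma(c)\|<1$. Fix $M>\|c\|$.

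\emph{Step 1. For every $m\in\N$ there is $a_m\in\cA_+$ that satisfies the given constraints as well as $\|a_m\|<M$ and $\|\Sigma_m(a_m)\|<1$.}

The two additional conditions are also constraints satisfied by $c$. List all the constraints as $\|\Lambda_i(a)-k_i\|<\ve_i$ for $i=1,\dots,n$, and consider the affine map
\[
\Phi(a):=\bigl((\Lambda_i(a)-k_i)/\ve_i\bigr)_{i=1}^n
\]
into $\cN^n$ with the maximum norm. Suppose that the convex set $\Phi(\cA_+)\subset\cK^n$ misses the open unit ball. By the Hahn--Banach theorem there is a functional $\varphi$ of norm one on $\cK^n$ with $\operatorname{Re}\varphi\ge1$ on $\Phi(\cA_+)$. Extend $\varphi$ to $\cN^n$ by Lemma \ref{biduallem}. Since $\cA_+$ is $\sigma$-weakly dense in $\cM_+$, we get $\operatorname{Re}\varphi(\Phi(c))\ge1$. This contradicts $\|\Phi(c)\|<1$.

\emph{Step 2. Averaging.}

Put $r_m:=(\id-f_m)a_m^{1/2}$. Then $\|r_m\|^2\le M$. The $f_m$ commute with each other, so \eqref{fejer} gives, for fixed $l$,
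\[
\|r_l^*r_m\|\le\sqrt M\,\|(\id-f_m)a_l^{1/2}\|\longrightarrow0\qquad(m\to\infty).
\]
Given $N\in\N$, we can therefore choose $m_1<\dots<m_N$ with $\|r_{m_i}^*r_{m_j}\|\le M/N$ for $i\ne j$. Consider the row operators
\[
X:=\bigl(a_{m_i}^{1/2}\bigr)_{i=1}^N,\qquad Y:=\bigl(f_{m_i}a_{m_i}^{1/2}\bigr)_{i=1}^N,\qquad R:=X-Y=(r_{m_i})_{i=1}^N.
\]
We have $\|X\|^2\le NM$ and $\|Y\|^2\le NM$. In each row and each column of the matrix $R^*R$, the norms of the entries add up to at most $2M$. Hence $\|R\|^2\le2M$.

The element $a:=XX^*/N\in\cA_+$ is the mean of the $a_{m_i}$, so it satisfies the given constraints. The element $YY^*/N$ is the mean of the $f_{m_i}a_{m_i}f_{m_i}$, so it lies in $\cC$ by Lemma \ref{cutlem}. Consequently,
\[
\dist(a,\cC)\le\frac{\|XR^*+RY^*\|}N\le M\sqrt{8/N},
\]
which is less than $\eta$ for large $N$.
\end{proof}

If $E$ is countably generated, then $\cK$ and $\cA$ have strictly positive elements; see \cite[Chapter 6]{Lan95}. This allows us to iterate.

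\begin{prop}\label{solprop}
Let $E$ be countably generated, and suppose that finitely many constraints are satisfied by some $c\in\cC$. Then they are satisfied by some $a\in\cA_+$ such that $\Sigma_n(a)\le\id$ for all $n$ and $\|\Sigma_n(a)x-x\|\to0$ for all $x\in\tE$.
\end{prop}

\begin{proof}
Let $h\in\cK$ be a strictly positive contraction, so that $h\tE$ is dense in $\tE$. Let the constraints be $\|\Lambda_i(a)-k_i\|<\ve_i$. Choose $\delta_0>0$ so small that $c$ still satisfies them with $\ve_i-2\delta_0\|\Lambda_i\|$ in place of $\ve_i$. By Lemma \ref{approxlem}, some $a_0\in\cA_+$ with $\dist(a_0,\cC)<\delta_0$ satisfies these sharper constraints.

Suppose that we have $a_{j-1}\in\cA_+$ with $\dist(a_{j-1},\cC)<\delta_{j-1}$. Lemma \ref{complem} gives $c_j\in\cC$ and $n_j\in\N$ with
\[
\|c_j-a_{j-1}\|<\delta_{j-1},\qquad\|\Sigma_{n_j}(c_j)h-h\|<1/j.
\]
Both inequalities are constraints on $c_j$. Put $\delta_j:=\min\{\delta_{j-1}/2,\,1/(j|Q_{n_j}|)\}$. Lemma \ref{approxlem} gives $a_j\in\cA_+$ with
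\[
\|a_j-a_{j-1}\|<\delta_{j-1},\qquad\|\Sigma_{n_j}(a_j)h-h\|<1/j,\qquad\dist(a_j,\cC)<\delta_j.
\]

The sequence $(a_j)$ converges in norm to some $a\in\cA_+$, and $\|a-a_j\|\le2\delta_j$ for all $j\ge0$. The case $j=0$ shows that $a$ satisfies the given constraints. As $a$ lies in the norm closure of $\cC$, we have $\Sigma_n(a)\le\id$ for all $n$. By the choice of $\delta_j$, we have $\|\Sigma_{n_j}(a)h-h\|\le3/j$. The positive contractions $\id-\Sigma_n(a)$ decrease with $n$. So, for $n\ge n_j$,
\[
\|(\id-\Sigma_n(a))h\|^2\le\|h(\id-\Sigma_n(a))h\|\le\|h(\id-\Sigma_{n_j}(a))h\|\le3/j.
\]
Thus $\Sigma_n(a)x\to x$ for $x\in h\tE$, and hence for all $x\in\tE$.
\end{proof}

We use the freedom to impose constraints to make the range of the solution large enough.

\begin{cor}\label{gencor}
Let $E$ be countably generated. There is $a\in\cA_+$ such that $\|\Sigma_n(a)x-x\|\to0$ for all $x\in\tE$ and such that
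\[
E':=\ol{\ls}\{s_ta^{1/2}y\colon t\in\R^d_+,\ y\in E\}
\]
is all of $E$.
\end{cor}

\begin{proof}
Let $h_0$ be a strictly positive element of $\cA$, and put $\Sigma_m^+(c):=\int_{[0,m]^d}\alpha_t(c)\,dt$. The operator $c_\delta:=\delta^{-d}\chi_{[0,\delta]^d}$ lies in $\cC$. Further, $\Sigma_m^+(c_\delta)$ is multiplication by a function with values in $[0,1]$ that equals $1$ on $[\delta,m]^d$. For $x\in E$, the element $s_{(\delta,\dots,\delta)}x$ is supported in $[\delta,\infty)^d$. Therefore
\[
\|x-\Sigma_m^+(c_\delta)x\|\le\|x-\chi_{[\delta,m]^d}x\|\le\|x-P_mx\|+\|x-s_{(\delta,\dots,\delta)}x\|,
\]
which tends to $0$ as $m\to\infty$ and $\delta\to0$. So for each $j\in\N$ there are $m_j$ and $\delta$ with $\|\Sigma_{m_j}^+(c_\delta)h_0-h_0\|<1/j$. This is a constraint on $c_\delta$. Let $b_j\in\cA_+$ be an element provided by Proposition \ref{solprop} with
\begin{equation}\label{gen}
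\|\Sigma_{m_j}^+(b_j)h_0-h_0\|<1/j.
\end{equation}
Choose $\gamma_j>0$ with $\sum_j\gamma_j=1$ and $\sum_j\gamma_j\|b_j\|<\infty$, and put $a:=\sum_j\gamma_jb_j$. By dominated convergence, $\Sigma_n(a)x\to x$ for all $x\in\tE$.

Since $0\le\gamma_jb_j\le a$, we have $a(a+\ve)^{-1}b_j\to b_j$ in norm as $\ve\downarrow0$. Hence $b_j\tE\subset\ol{a\tE}\subset\ol{a^{1/2}E}$, and so $\Sigma_{m_j}^+(b_j)\tE\subset E'$. By \eqref{gen}, $E'$ contains $h_0E$, which is dense in $E$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{multithm}]
A projected right shift whose module vanishes at $-\infty$ is pure, by Lemma \ref{easylem}. Conversely, let $s$ be pure and $E$ countably generated. Take $a$ from Corollary \ref{gencor}, put $F:=E$, and define
\[
[Jx](t):=a^{1/2}\ts_{-t}x\qquad(x\in\tE,\ t\in\R^d).
\]
This is a continuous $F$-valued function, and
\[
\int_{Q_n}\AB{[Jx](t),[Jy](t)}\,dt=\AB{x,\Sigma_n(a)y}\longrightarrow\AB{x,y}
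\]
in norm. So the truncations $\chi_{Q_n}Jx$ form a Cauchy sequence in $L^2(\R^d,F)$, and their limits define an isometry $J\colon\tE\to L^2(\R^d,F)$. Clearly $J\ts_t=u_tJ$.

For $f\in C_c(\R^d,F)$, put $Tf:=\int\ts_ta^{1/2}f(t)\,dt\in\tE$. Then $\AB{Tf,x}=\AB{f,Jx}$ for all $x\in\tE$. Hence $T$ is contractive and extends to an adjoint $J^*$ of $J$. The formula for $T$ shows that $J^*L^2(\R_+^d,F)\subset E'$. Letting $f$ approach point masses, we see that the closure of $J^*L^2(\R_+^d,F)$ is $E'=E$. So the projection $p:=JJ^*$, which commutes with $u$, satisfies
\[
JE=\ol{pL^2(\R_+^d,F)}.
\]
If $\min_ir_i\le-m$, then $P_m\ts_{-r}y=0$ for $y\in E$, and therefore
\[
\|[Jy](r)\|\le\|a^{1/2}(\id-P_m)\|\,\|y\|.
\]
By Lemma \ref{tightlem}, $JE$ vanishes at $-\infty$.

It remains to treat the statement about $p=\id$. Standard right shifts are adjointable. The converse is known from \cite{BS15} for $d=1$, and from \cite{NSV25} under separability assumptions. For completeness we give a short argument for arbitrary $d$ and $E$. As in the known operator algebraic proofs of Cooper's theorem, the point is to obtain a representation of the compact operators.

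Let $s$ be pure and adjointable. The adjoint semigroup is strongly continuous, since $\|s_t^*x-x\|\le\|x-s_tx\|$. So the cogenerators $V_i:=\id-2\int_0^\infty e^{-t}s_{te_i}\,dt$ are adjointable operators on $E$. On $H=L^2(\R_+)^{\otimes d}\otimes K$, the operator $V_i$ is the unilateral shift of the Laguerre basis in the $i$th factor. Hence the $C^*$-algebra generated by the $V_i$ contains $k\otimes\id$ for every compact operator $k$ on $L^2(\R_+^d)$, and all these operators act on $E$. Among them are the operators $P_m\,\delta^{-d}\int_{[0,\delta]^d}s_t\,dt$, for which $k$ is Hilbert--Schmidt. By Lemma \ref{tightlem}, these converge to the identity on every $x\in E$ as $m\to\infty$ and $\delta\to0$. So the action is nondegenerate. Take a unit vector $\ell\in L^2(\R_+^d)$, and put $F:=(\ell\ell^*\otimes\id)E$. Then $g\otimes y\mapsto(g\ell^*\otimes\id)y$ defines a unitary $L^2(\R_+^d,F)\to E$ that intertwines $v$ and $s$.
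\end{proof}

For Theorem \ref{subthm} we return to $d=1$. The idea is to apply Theorem \ref{mainthm} to the orthogonal complement of $E$ in the dilation, with time reversed.

\begin{proof}[Proof of Theorem \ref{subthm}]
Assume \eqref{sub2}. Since $Js_tE\subset L^2([t,\infty),F)$, the set $J^*L^2((-\infty,t],F)$ is orthogonal to $s_tE$. The union of these sets is dense, because $J^*$ is onto. This is \eqref{sub1}.

Assume \eqref{sub1}, and let $E^\perp$ be the complement of $E$ in $\tE$. It is invariant for $\ts_{-t}$ $(t\ge0)$, and \eqref{sub1} says that $\bigcup_{t\ge0}\ts_tE^\perp$ is dense. Let $(x_n)$ generate $\tE$. For $n,k\in\N$, choose $t_{n,k}\ge0$ and $y_{n,k}\in E^\perp$ with $\|x_n-\ts_{t_{n,k}}y_{n,k}\|<1/k$. Let $D\subset E^\perp$ be the closed submodule generated by the elements $\ts_{-r}y_{n,k}$ with rational $r\ge0$. Then $D$ is countably generated and invariant for $\ts_{-t}$ $(t\ge0)$, and $\bigcup_{t\ge0}\ts_tD$ is dense in $\tE$. So the semigroup $s_t':=\ts_{-t}|_D$ has the dilation $t\mapsto\ts_{-t}$ on $\tE$.

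The semigroup $s'$ is pure. Indeed, given $x\in D$ and $\ve>0$, there are $r\ge0$ and $x'\in\ts_{-r}E$ with $\|x-x'\|<\ve$. For $t\ge r$ we have $\ts_tx'\in E$, and so $x'\perp s_t'D$. Hence $\|\AB{x,s_t'y}\|\le\ve\|y\|$ for all $y\in D$ and $t\ge r$.

By Theorem \ref{mainthm}, there is an adjointable isometry $J'\colon\tE\to L^2(\R,F)$ with $J'\ts_{-t}=u_tJ'$ and $J'^*L^2(\R_+,F)\subset D$. Let $J$ be $J'$ followed by the reflection $r\mapsto-r$. Then $J\ts_t=u_tJ$ and $J^*L^2(\R_-,F)\subset E^\perp$. The latter means that $JE\perp L^2(\R_-,F)$, that is, $JE\subset L^2(\R_+,F)$. This is \eqref{sub2}.

Finally, let $E=E_p$. Then the closure of $\bigcup_t\ts_tE^\perp$ contains $E$. It is invariant for the whole group $\ts$, so it equals $\tE$. Hence \eqref{sub1} holds.
\end{proof}

Although the pure part of an arbitrary semigroup need not be a standard right shift, all its countably generated invariant submodules embed in one.

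\begin{cor}\label{subcor}
Let $s$ be a strongly continuous semigroup of isometries on a countably generated Hilbert module $E$. Then $s$ is unitarily equivalent to a restriction of a standard right shift if and only if it extends to a strongly continuous semigroup $s'$ of isometries on some Hilbert module $D\supset E$ with $E\subset D_p$.
\end{cor}

\begin{proof}
A standard right shift satisfies $D=D_p$, which gives necessity. Conversely, approximate each member of a countable generating set of $E$ by a sequence from $\bigcup_t(s_t'D)^\perp$. Let $D'$ be the closed invariant submodule generated by all the terms of these sequences. By strong continuity, $D'$ is countably generated, and it contains $E$. If $y\perp s_t'D$, then $s_r'y\perp s_{r+t}'D$. Hence $D'=D'_p$, and Theorem \ref{subthm} applies to $D'$.
\end{proof}

\end{document}
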